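\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\;}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spec}{spec}
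\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{An Exact Folk Theorem for Learning in Quantum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which states of a quantum game are stable and attracting under the ``follow the quantum regularized leader'' (FTQL) dynamics. For steep regularizers, Lotidis, Mertikopoulos and Bambos gave a necessary condition (purity) and a sufficient one (variational stability). We show that, in every game and for every regularizer, steep or not, a state is consistently asymptotically stable if and only if (\emph{i}) it is a strict Nash equilibrium; and (\emph{ii}) it is asymptotically stable under the best-response dynamics, uniformly over all subgames that confine the players to subspaces containing it. In almost every game, (\emph{ii}) reduces to the inequality $\alpha<1$ for an explicit spectral index $\alpha$, whereas variational stability forces $\alpha\le1/2$. Finally, we show that purity is needed for stability but not for convergence: in an open set of two-player games, a mixed equilibrium attracts an open set of initial states, and in an open set of zero-sum games it attracts every full-rank initial state.
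\end{abstract}

\maketitle

\section{Introduction}

In a quantum game, each player prepares a quantum state, and payoffs are set by a joint measurement of these states \cite{EWL,GW}. Computing an approximate Nash equilibrium of such a game is PPAD-complete \cite{BW}, so it is natural to ask which equilibria are selected by simple learning rules. For finite games there is a clean answer, often called the folk theorem of evolutionary game theory: a state is asymptotically stable under the replicator dynamics exactly when it is a strict equilibrium \cite{HS}. The same holds for ``follow the regularized leader'' \cite{MS,FVGL}.

Lotidis, Mertikopoulos and Bambos \cite{LMB} introduced the quantum version of these dynamics, \emph{follow the quantum regularized leader} (FTQL), together with the appropriate notion of \emph{consistent} asymptotic stability. Their quantum folk theorem \cite[Theorem 2]{LMB} (see also \cite{LMBcdc}) states that, for steep regularizers,
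\[
\text{variationally stable}\implies\text{consistently asymptotically stable}\implies\text{pure equilibrium}.
\]
Later work carried the first implication over to payoff-based learning \cite{LMBB}, and described variational stability as being necessary as well. The theory of robust equilibria in continuous games \cite{LMBB2} does not settle the matter, because it requires a sharp corner of the action space, and sets of density matrices have none. Two questions therefore remain:
\begin{center}
\itshape
Exactly which quantum equilibria are stable and attracting?\\
Does the answer depend on the regularizer?
\end{center}

\para{Our contributions}
Our main result (Theorem~\ref{thm:folk}) answers both questions, with no genericity or steepness assumption. A state is consistently asymptotically stable if and only if it is a strict equilibrium that is \emph{hereditarily stable}: it must be asymptotically stable under the best-response dynamics of the game and of all its restrictions to subspaces that contain it, with a common basin. In particular, the regularizer is irrelevant.

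We then make this condition explicit (Theorem~\ref{thm:index}). Each strict equilibrium has a \emph{response index} $\alpha\ge0$, computed from the payoff operators. The equilibrium is stable and attracting if $\alpha<1$ and unstable if $\alpha>1$, and the value $\alpha=1$ occurs only in a null set of games. Variational stability implies $\alpha\le1/2$. All values of $\alpha$ occur in two-qubit games, so variational stability is not necessary and, unlike in finite games, strictness is not sufficient.

Finally, we examine the conclusion drawn in \cite{LMB} that regularized learning purifies quantum states. Although mixed equilibria are never consistently asymptotically stable, Theorem~\ref{thm:mixed} shows that they can attract open sets of initial states in an open set of games.

The link between regularized learning and best responses in logarithmic time is due to Hofbauer, Sorin and Viossat \cite{HSV}, who used it for time averages of the replicator dynamics; see also \cite{MS}. Our contribution is to turn this link into an equivalence for the actual trajectory of play. This requires controlling the many time scales that are present near a pure quantum state. Proofs are given in the appendices.

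\section{Preliminaries}

\para{Notation}
We write $\HH(\cH)$ for the Hermitian operators on a finite-dimensional Hilbert space $\cH$. All inner products are real: $\ip{A}{B}=\tr[AB]$ for operators, $\ip{z}{w}=\re z^\dag w$ for vectors, and sums of these for profiles. The associated norm is $\|\cdot\|$. For a subspace $S$, we write $P_S$ for the orthogonal projector and $A|_S$ for the compression of $A$ to $S$. The difference between the two largest eigenvalues of $A|_S$ is $\gap_S(A)$, with $\gap_S(A)=\infty$ if $\dim S=1$. Constants $C$ may change from line to line.

\para{Quantum games}
Player $i\in\{1,\dots,N\}$ has a Hilbert space $\cH_i=\C^{d_i}$ and chooses a density matrix in $\cX_i=\{X_i\in\HH(\cH_i):X_i\succeq0,\ \tr X_i=1\}$. The payoffs at $X\in\cX=\prod_i\cX_i$ are
\[
u_i(X)=\tr[A_i(X_1\otimes\dots\otimes X_N)]=\ip{V_i(X)}{X_i},\qquad A_i\in\HH\bigl(\textstyle\bigotimes_j\cH_j\bigr).
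\]
The payoff gradient $V_i(X)\in\HH(\cH_i)$ is multilinear in the other players' states and does not depend on $X_i$. By the spectral theorem, these are exactly the payoffs of the measurement model in \cite{LMB}. Open sets and null sets of games refer to the vector space of tuples $(A_1,\dots,A_N)$.

\para{Nash equilibrium}
A state $X^*$ is a \emph{Nash equilibrium} if each $X_i^*$ maximizes $\ip{V_i(X^*)}{\cdot}$ over $\cX_i$, and it is \emph{strict} if each maximizer is unique. Thus a strict equilibrium is \emph{pure}, $X_i^*=e_ie_i^\dag$, and the unit vector $e_i$ spans the top eigenspace of $V_i(X^*)$. A state $X^*$ is \emph{variationally stable} if
\begin{equation}\tag{VS}\label{eq:VS}
\ip{V(X)}{X-X^*}<0\quad\text{for all $X\in\cX\setminus\{X^*\}$ near $X^*$.}
\end{equation}

\para{Subgames}
A \emph{subgame} is a tuple $S=(S_1,\dots,S_N)$ of nonzero complex subspaces $S_i\subseteq\cH_i$. In it, player $i$ is confined to the face $\cX_i^S=\{X_i\in\cX_i:\im X_i\subseteq S_i\}$. We write $\cX^S=\prod_i\cX_i^S$. Given $X^*$, we let $\cS^*$ be the set of subgames with $X^*\in\cX^S$. It is compact when $S$ is identified with $P_S=(P_{S_i})_i$.

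\section{Learning dynamics}

\para{Regularized learning}
As in \cite{LMB}, a \emph{regularizer} is a function $h_i(X_i)=\tr\theta_i(X_i)$, where $\theta_i$ is continuous on $[0,1]$ and $C^2$ on $(0,1]$, with $\theta_i(0)=0$ and $\inf\theta_i''>0$. It is \emph{steep} if $\theta_i'(0^+)=-\infty$. For a subgame $S$, set
\[
Q_i^S(Y_i)=\argmax_{X_i\in\cX_i^S}\{\ip{Y_i}{X_i}-h_i(X_i)\},\qquad Y_i\in\HH(\cH_i).
\]
This map is Lipschitz by strong convexity, and it depends only on $Y_i|_{S_i}$ modulo multiples of the identity. The dynamics are
\begin{equation}\tag{FTQL}\label{eq:FTQL}
\dot Y=V(X),\qquad X=Q^S(Y).
\end{equation}
An \emph{orbit} is a curve $X(t)$, $t\ge0$, generated by \eqref{eq:FTQL} in some subgame $S$. It is \emph{full} if $S_i=\cH_i$ for all $i$, in which case we drop the superscript $S$. The choice $\theta_i(x)=x\log x$ gives \emph{matrix multiplicative weights} (MMW) \cite{TRW}, with $Q_i(Y_i)=e^{Y_i}/\tr e^{Y_i}$.

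For steep regularizers we have $\im X_i(t)=S_i$ for all $t$, and exactly one orbit starts at each point of $\cX$. These orbits form the kernel-preserving flow on $\cX$ to which the folk theorem of \cite{LMB} refers, and the full orbits are those of full rank.

\para{Best-response dynamics}
Let $\br_i^S(Z_i)$ be the projector onto the top eigenvector of $Z_i|_{S_i}$. On the open set where all these top eigenvalues are simple, consider the analytic differential equation
\begin{equation}\tag{BR$_S$}\label{eq:BR}
Z'=\Phi_S(Z):=V(\br^S(Z))-Z.
\end{equation}
It describes, in logarithmic time, players who best respond to their average past payoff gradient. If $N=2$ and $\bar X$ follows the best-response dynamics of Gilboa and Matsui \cite{GM} in $S$, then $Z=V(\bar X)$ solves \eqref{eq:BR}. If $X^*$ is a strict equilibrium, then $Z^*:=V(X^*)$ is a rest point of \eqref{eq:BR} for every $S\in\cS^*$.

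\section{Stability and the exact folk theorem}

\para{Notions of stability}
For steep regularizers, the following is the definition of \cite{LMB}.

\begin{definition}
A state $X^*$ is \emph{stable} if, for every neighborhood $\cU$ of $X^*$, all orbits that start close enough to $X^*$ stay in $\cU$. An orbit is \emph{consistent} with $X^*$ if its subgame lies in $\cS^*$. The state $X^*$ is \emph{consistently asymptotically stable} if it is stable and all consistent orbits that start in some neighborhood of $X^*$ converge to $X^*$.
\end{definition}

We say that $X^*$ is \emph{stable along full orbits} if the first requirement holds for full orbits. The next notion involves only the game.

\begin{definition}
A strict equilibrium $X^*$ is \emph{hereditarily stable} if $Z^*$ is asymptotically stable under \eqref{eq:BR} for every $S\in\cS^*$, and the basins of attraction contain a common neighborhood of $Z^*$.
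\end{definition}

If every player holds one qubit, then $\cS^*$ is finite and the last clause is automatic.

\para{Classical and quantum strict equilibria}
Near a strict equilibrium of a finite game, best responses are constant. The analogue of \eqref{eq:BR} is then $Z'=Z^*-Z$, and hereditary stability always holds. In a quantum game, a best response is an eigenvector, and it rotates when the opponents move. The players can amplify each other's rotations, and our main result says that this is the only new obstruction.

\begin{theorem}\label{thm:folk}
Consider \eqref{eq:FTQL} in any quantum game, with any regularizers. A state is consistently asymptotically stable if and only if it is a hereditarily stable strict Nash equilibrium.
\end{theorem}

\para{A spectral criterion}
Let $X^*=(e_ie_i^\dag)_i$ be a strict equilibrium. For $z\in\bigoplus_ie_i^\perp$, let $(\iota z)_i=z_ie_i^\dag+e_iz_i^\dag$ be the corresponding tangent vector to the pure states. Define
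\[
(Gz)_i=(u_i(X^*)I-Z_i^*)z_i,\qquad (Bz)_i=P_{e_i^\perp}\,DV_i(X^*)[\iota z]\,e_i .
\]
The operator $G\succ0$ measures what a player loses by deviating. The real-linear operator $B$ measures how deviations tilt the other players' payoff gradients. For $S\in\cS^*$, put $W=\bigoplus_i(S_i\cap e_i^\perp)$ and $J_S=(G|_W)^{-1}B|_W$. The \emph{response index} of $X^*$ is
\[
\alpha(X^*)=\max_{S\in\cS^*}\ \max\{\re\lambda:\lambda\in\spec(J_S)\cup\{0\}\},
\]
where $J_S$ is regarded as an operator on a real vector space.

\begin{theorem}\label{thm:index}
For any regularizers, the following hold.
\begin{enumerate}
\item A strict equilibrium $X^*$ with index $\alpha<1$ is consistently asymptotically stable. Nearby consistent orbits satisfy $\|X(t)-X^*\|=O(t^{\alpha-1+\eps})$ for every $\eps>0$.
\item A strict equilibrium with $\alpha>1$ is not stable, even along full orbits.
\item The maximum defining $\alpha$ is attained at a subgame with $\dim S_i\le3$ for all $i$.
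\item A variationally stable state is a strict equilibrium with $\alpha\le1/2$.
\item In almost every game, no strict equilibrium has $\alpha=1$. In these games, a state is consistently asymptotically stable if and only if it is a strict equilibrium with $\alpha<1$.
\end{enumerate}
\end{theorem}

In the examples below, $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, and $x$, $y$, $w$ are the Bloch vectors of players $1$, $2$, $3$, so that $x_k=\tr[X_1\sigma_k]$. The state $X^*$ has all Bloch vectors equal to $(0,0,1)$. In each example it is a strict equilibrium with $G=2I$.

\begin{example}[The threshold]\label{ex:ising}
Let $u_1=u_2=x_3+y_3+b\,x_1y_1$ with $b\ge0$. In the full game, $J(z_1,z_2)=b(\re z_2,\re z_1)$, and $J_S=0$ in the other subgames of $\cS^*$. Hence $\alpha=b$. For $1/2<b<1$, the state $X^*$ is consistently asymptotically stable but violates \eqref{eq:VS}. For $b>1$, it is strict but unstable.
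\end{example}

\begin{example}[The critical case]\label{ex:critical}
Theorem~\ref{thm:folk} also decides the case $b=1$, where only the full game needs checking. Write $Z_i=a_{i0}I+\sum_ka_{ik}\sigma_k$. Then $a_{i2}'=-a_{i2}$ and $a_{i3}'=1-a_{i3}$. When $a_{i2}=0$ and $a_{i3}=1$, the pair $(p,q)=(a_{11},a_{21})$ solves
\[
p'=\frac{q}{\sqrt{1+q^2}}-p,\qquad q'=\frac{p}{\sqrt{1+p^2}}-q,
\]
for which $p^2+q^2$ is a strict Lyapunov function. The $a_{i0}$ solve stable linear equations driven by the other variables. A cascade of locally asymptotically stable systems is locally asymptotically stable \cite{Vid}, so $X^*$ is consistently asymptotically stable.

The game $u_1=u_2=x_3y_3+x_1y_1$ has the same $G$ and $B$. Here all states $x=y=(\sin\phi,0,\cos\phi)$ are strict equilibria, so $Z^*$ is not an isolated rest point, and $X^*$ is not consistently asymptotically stable. Thus no criterion based only on $G$ and $B$ can cover all games.
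\end{example}

\begin{example}[Subgames matter]
Let $u_1=x_3+2x_1(y_1+w_1)$, $u_2=y_3+2x_1y_1$ and $u_3=w_3-2x_1w_1$. In the full game, $Jz=2\re(z_2+z_3,\,z_1,\,-z_1)$ is nilpotent, so $Z^*$ is exponentially stable under the best-response dynamics. Confining player $3$ to $\C e_3$ produces the eigenvalue $2$. Hence $X^*$ is unstable under \eqref{eq:FTQL}, even along full orbits.
\end{example}

\begin{remark*}
Parts (1) and (4) of Theorem~\ref{thm:index} recover the sufficiency of \eqref{eq:VS}. The argument in \cite{LMB} uses the claim that $Q(Y_n)\to X^*$ forces the Fenchel coupling between $X^*$ and $Y_n$ to vanish. This claim fails for matrices. Under MMW, take $Y_n=n\psi_n\psi_n^\dag$, where the unit vector $\psi_n$ makes an angle $n^{-1/4}$ with $e$. Then $Q(Y_n)\to ee^\dag$, but the coupling $\log\tr e^{Y_n}-e^\dag Y_ne$ grows like $\sqrt n$. Our proofs do not use this claim.
\end{remark*}

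\para{Proof sketch}
Up to multiples of the identity, $Y(t)=tZ(t)-\Gamma$, where $Z(t)$ is the average payoff gradient and $\Gamma\succeq0$ records the initial scores. An eigendirection of $\Gamma$ with eigenvalue $\gamma$ is effectively forbidden while $t\ll\gamma$, and free once $t\gg\gamma$. Near $X^*$, the ratios of these eigenvalues are arbitrary. An orbit can therefore follow the best-response dynamics of any subgame for an arbitrarily long stretch of logarithmic time.

We treat all these regimes at once through the resolvent $(I+\Gamma/t)^{-1}$, which ranges over a compact set. If $X^*$ were hereditarily stable but not stable, then rescaling escaping orbits at their exit times would give a limit trajectory that emanates from $Z^*$. We show that no such trajectory exists, without assuming hyperbolicity. For the converse, we show that every solution of \eqref{eq:BR} that stays near $Z^*$ is asymptotic to a rescaled solution of \eqref{eq:FTQL}.

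\section{Convergence to mixed equilibria in two-player games}

Zero-sum games with a full-rank equilibrium have recurrent dynamics \cite{JPS,LMB}, and no mixed equilibrium is consistently asymptotically stable. One might therefore expect typical orbits never to converge to a mixed state. We show that this fails robustly.

Let $N=2$ and $d_1\ge2$. Regard $V_2$ as a linear function of $X_1$, and let $\HH_0$ be the space of traceless elements of $\HH(\cH_1)$. Call an equilibrium $X^*$ \emph{one-sided} if $X_1^*$ has full rank, $X_2^*=ee^\dag$ is the unique best response to $X_1^*$, and the real-linear map
\[
M\colon\HH_0\to e^\perp,\qquad M\Delta=P_{e^\perp}V_2(\Delta)e,
\]
is injective. The last condition says that every change in $X_1$ rotates the best response of player $2$ to first order.

\begin{theorem}\label{thm:mixed}
Let $d_1\ge2$ and $2(d_2-1)\ge d_1^2-1$; for instance, let $d_1=2$ and $d_2=3$.
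\begin{enumerate}
\item Among zero-sum games, those with a one-sided equilibrium form a nonempty open set. In each of them, and for any regularizers, every full orbit converges to this equilibrium.
\item Among all games, there is a nonempty open set in which a one-sided equilibrium attracts a nonempty open set of initial states under MMW.
\end{enumerate}
\end{theorem}

The mechanism is that player $2$ eventually best responds to the average play of player $1$. Player $1$ then behaves like an oscillator with vanishing friction. A similar pairing of learners generates the heavy-ball method in \cite{WA}, and our energy estimates are of the kind used for asymptotically small dissipation \cite{CEG}.

\section{Concluding remarks}

Theorem~\ref{thm:folk} closes the gap in the quantum folk theorem, and Theorem~\ref{thm:index} makes the answer explicit outside a null set of games. When $\alpha=1$, the criterion remains a nonlinear stability problem for \eqref{eq:BR}, and Example~\ref{ex:critical} shows that nonlinear terms matter. By Theorem~\ref{thm:mixed}, attracting a set of positive measure is a strictly weaker property, even generically. We have not classified the equilibria with this weaker property.

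\appendix

\section{Regularized and exact best responses}

The first lemma concerns one player, whose index we omit. Let $\mu_S(Y)=1-\lambda_{\max}(Q^S(Y))$.

\begin{lemma}\label{lem:Q}
For every nonzero subspace $S$ and all Hermitian $Y,\tilde Y$:
\begin{enumerate}
\item If $\gap_S(Y)>0$, then $\|Q^S(Y)-\br^S(Y)\|\le2\mu_S(Y)\le2(\max h-\min h)/\gap_S(Y)$.
\item If $\gap_S(\tilde Y)\ge\gap_S(Y)$, then $\mu_S(\tilde Y)\le d\,\mu_S(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\dim S\ge2$. Take an eigenbasis of $Y|_S$ with eigenvalues $y_1\ge y_2\ge\cdots$. By von Neumann's trace inequality and uniqueness of the maximizer, $Q^S(Y)$ is diagonal in this basis, with eigenvalues $x_1\ge x_2\ge\cdots$. Hence $\|Q^S(Y)-\br^S(Y)\|\le2(1-x_1)$. Optimality of $Q^S(Y)$ gives
\[
(y_1-y_2)(1-x_1)\le\ip{Y}{\br^S(Y)-Q^S(Y)}\le\max h-\min h,
\]
which proves (1).

The first-order conditions give $y_1-y_2\ge\theta'(x_1)-\theta'(x_2)$, with equality if $x_2>0$. Here $\theta'(0)$ means $\theta'(0^+)$, and $x_2=0$ can occur only if this is finite. So if $\tilde x_2>0$, then
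\[
\theta'(\tilde x_1)-\theta'(\tilde x_2)\ge\theta'(x_1)-\theta'(x_2).
\]
Since $\theta'$ is strictly increasing, we always have $\tilde x_1\ge x_1$ or $\tilde x_2\le x_2$. In the first case (2) is clear. In the second, $1-\tilde x_1\le d\tilde x_2\le dx_2\le d(1-x_1)$.
\end{proof}

Now let $X^*=(e_ie_i^\dag)_i$ be a strict equilibrium, and let $\BB_\delta$ be the closed ball of radius $\delta$ around $Z^*$. Let $\cR_\delta$ be the set of profiles $R$ such that, for each $i$, we have $0\preceq R_i\preceq I$ and $R_i\psi_i=\psi_i$ for some unit vector $\psi_i$ with $\|\psi_i-e_i\|\le\delta$. These sets are compact, and they decrease to the convex set $\cR_0$ as $\delta\downarrow0$.

\begin{lemma}\label{lem:beta}
There are $\rho,g,C>0$ and a map $\beta$, smooth on a neighborhood of $\BB_\rho\times\cR_\rho$, such that the following hold for all $Z\in\BB_\rho$.
\begin{enumerate}
\item Let $S$ be any subgame and let $t>0$. For each $i$, let $\Gamma_i\succeq0$ be an operator on $S_i$ that annihilates a unit vector $\psi_i\in S_i$ with $\|\psi_i-e_i\|\le\rho$. Let $R_i$ equal $(I+\Gamma_i/t)^{-1}$ on $S_i$ and $0$ on $S_i^\perp$. Then
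\[
\gap_{S_i}(tZ_i-\Gamma_i)\ge\gap_{S_i}(-\Gamma_i)+gt
\qquad\text{and}\qquad
\br^S(tZ-\Gamma)=\beta(Z,R).
\]
In particular, $\br^S(Z)=\beta(Z,P_S)$ for all $S\in\cS^*$.
\item For $R,\tilde R\in\cR_0$, we have $\beta(Z^*,R)=X^*$ and
\[
\|\beta(Z,R)-\beta(Z,\tilde R)\|\le C\,\|Z-Z^*\|\,\|R-\tilde R\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By strictness and continuity, there are $\rho,g>0$ such that $\psi_i^\dag Z_i\psi_i\ge v^\dag Z_iv+g$ for all $Z$ and $\psi_i$ as above and all unit vectors $v\perp\psi_i$. The top eigenvalue of $tZ_i|_{S_i}-\Gamma_i$ is at least $t\psi_i^\dag Z_i\psi_i$. By the min-max principle, the second is at most the maximum of $tv^\dag Z_iv-v^\dag\Gamma_iv$ over unit vectors $v\in S_i\cap\psi_i^\perp$. For such $v$ we have $v^\dag\Gamma_iv\ge\gap_{S_i}(-\Gamma_i)$. This proves the gap bound.

Fix $c$ with $cI\succ Z_i$ for all $i$ and all $Z\in\BB_\rho$, and set
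\[
T_i(Z,R)=R_i\bigl(I+(cI-Z_i)R_i\bigr)^{-1}.
\]
For $R_i\succeq0$ the inverse exists, because a product of two positive semidefinite matrices has nonnegative spectrum. So $T_i$ is Hermitian and analytic near $\{Z^*\}\times\cR_0$. For $R$ as in (1), block multiplication shows that $T_i(Z,R)$ vanishes on $S_i^\perp$ and equals
\[
\bigl((1+c)I-Z_i|_{S_i}+\Gamma_i/t\bigr)^{-1}\succ0
\]
on $S_i$. Hence it has the same top eigenspace as $tZ_i|_{S_i}-\Gamma_i$.

Every $R\in\cR_0$ has this form, with $t=1$, $S_i=\im R_i$ and $\psi_i=e_i$. Therefore the top eigenspace of $T_i(Z^*,R)$ is $\C e_i$ for all $R\in\cR_0$. Let $\beta_i$ be the top eigenprojector of $T_i$. It is analytic near the compact set $\{Z^*\}\times\cR_0$, hence near $\BB_\rho\times\cR_\rho$ after we reduce $\rho$. This proves (1) and the identity in (2). Finally, $\beta(\cdot,R)-\beta(\cdot,\tilde R)$ vanishes at $Z^*$, and its derivative on $\BB_\rho$ has norm at most $C\|R-\tilde R\|$ because $\cR_0$ is convex and compact.
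\end{proof}

We keep this $\rho$ from now on, and record two consequences. First, uniformly in $S\in\cS^*$, $Z\in\BB_\rho$ and $t>0$,
\begin{equation}\label{eq:close}
\|Q^S(tZ)-\br^S(Z)\|\le C/t,\qquad\|\br^S(Z)-X^*\|\le C\|Z-Z^*\|.
\end{equation}
Second, fix $T\ge1$ and change time by $T+t=Te^\tau$. Then $Y(t)$ solves \eqref{eq:FTQL} in $S\in\cS^*$ if and only if $\zeta(\tau)=Y(t)/(T+t)$ solves
\begin{equation}\label{eq:rescaled}
\zeta'=V(Q^S(Te^\tau\zeta))-\zeta=:\Phi_S(\zeta)+p_{S,T}(\tau,\zeta).
\end{equation}
The function $p_{S,T}$ is continuous, and by \eqref{eq:close} it satisfies $\|p_{S,T}(\tau,\zeta)\|\le Ce^{-\tau}/T$ for $\zeta\in\BB_\rho$.

\section{The folk theorem}

We use two standard facts about a locally Lipschitz vector field $\Phi$. If a solution of $\zeta'=\Phi(\zeta)+o(1)$ stays in a compact part of the domain as $\tau\to+\infty$ (or $-\infty$), then its limit set at that end is nonempty, compact and $\Phi$-invariant \cite{Mar}. Also, an asymptotically stable rest point attracts compact subsets of its basin uniformly, so it is the only nonempty compact invariant set in that basin.

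For $s\in(0,1]$, define $m_s\colon[0,1]\to[0,1]$ by $m_s(r)=sr/(1-(1-s)r)$. It fixes $0$ and $1$, and it sends $(1+\gamma)^{-1}$ to $(1+\gamma/s)^{-1}$. We apply $m_s$ to matrices by functional calculus.

\begin{lemma}\label{lem:ancient}
Let $X^*$ be hereditarily stable, and let $\eps<\rho$ be so small that $\BB_\eps$ lies in the basin of $Z^*$ for every $S\in\cS^*$. Let $R\in\cR_0$. If $\zeta\colon(-\infty,0]\to\BB_\eps$ solves
\begin{equation}\label{eq:limit}
\zeta'=V\bigl(\beta(\zeta,m_{e^\tau}(R))\bigr)-\zeta,
\end{equation}
then $\zeta\equiv Z^*$.
\end{lemma}

\begin{proof}
Let $S_i=\ker(I-R_i)$. Then $S\in\cS^*$ and $\|m_s(R)-P_S\|\le Cs$, where $C$ depends on $R$. By Lemma~\ref{lem:beta}(2),
\begin{equation}\label{eq:mult}
\|\zeta'-\Phi_S(\zeta)\|\le Ce^\tau\|\zeta-Z^*\|.
\end{equation}
The two facts above give $\zeta(\tau)\to Z^*$ as $\tau\to-\infty$.

Since $Z^*$ is stable under \eqref{eq:BR}, no eigenvalue of $D\Phi_S(Z^*)$ has positive real part. So there is an inner product $(\cdot,\cdot)$, with norm $|\cdot|$, such that $(D\Phi_S(Z^*)w,w)\le\frac14|w|^2$ for all $w$. On a small ball $\BB_\delta$ we then have
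\[
(\Phi_S(Z)-\Phi_S(\tilde Z),Z-\tilde Z)\le\tfrac12|Z-\tilde Z|^2 .
\]
Take $\tau_1$ so negative that $\zeta(\tau)\in\BB_\delta$ for $\tau\le\tau_1$, and let $\nu=\sup_{\tau\le\tau_1}|\zeta(\tau)-Z^*|$. For $\tau_0<\tau_1$, let $\eta$ solve \eqref{eq:BR} with $\eta(\tau_0)=\zeta(\tau_0)$. By stability, $\sup_{\tau\ge\tau_0}|\eta(\tau)-Z^*|\to0$ as $\tau_0\to-\infty$. In particular, $\eta$ stays in $\BB_\delta$ if $\tau_0$ is negative enough. Then \eqref{eq:mult} and Gr\"onwall's inequality give
\[
|\zeta(\tau)-\eta(\tau)|\le C\nu\int_{\tau_0}^\tau e^{(\tau-s)/2}e^s\,ds\le2C\nu e^\tau\qquad(\tau_0\le\tau\le\tau_1),
\]
with $C$ independent of $\tau_0$ and $\tau_1$. Letting $\tau_0\to-\infty$ yields $\nu\le2Ce^{\tau_1}\nu$. Hence $\nu=0$ when $\tau_1$ is negative enough. The constant $Z^*$ solves \eqref{eq:limit}, so uniqueness of solutions gives $\zeta\equiv Z^*$.
\end{proof}

For an orbit $X(t)$, write $Z(t)=t^{-1}\int_0^tV(X(s))\,ds$, with $Z(0)=V(X(0))$.

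\begin{lemma}\label{lem:trap}
Let $X^*$ and $\eps$ be as in Lemma~\ref{lem:ancient}. There is a neighborhood of $X^*$ such that every orbit starting in it satisfies $Z(t)\in\BB_\eps$ and $\|X(t)-X^*\|\le C\eps$ for all $t\ge0$. The constant $C$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Let $X^n(t)=Q^{S^n}(Y^n(t))$ be any sequence of orbits, consistent or not, with $X^n(0)\to X^*$. It suffices to prove the conclusion for large $n$.

Write $Y_i^n(0)|_{S_i^n}=\lambda_i^nI-\Gamma_i^n$, where $\lambda_i^n$ is the top eigenvalue. A unit vector $\psi_i^n\in\ker\Gamma_i^n$ is a top eigenvector of $X_i^n(0)$, so we can choose phases such that $\delta_n:=\max_i\|\psi_i^n-e_i\|\to0$. We have
\[
X^n(t)=Q^{S^n}(tZ^n(t)-\Gamma^n).
\]
For $t>0$, let $R^n(t)\in\cR_{\delta_n}$ be the resolvent $(I+\Gamma^n/t)^{-1}$, extended by zero. Whenever $Z^n(t)\in\BB_\rho$, Lemma~\ref{lem:beta}(1) shows that each player's gap at time $t$ is at least the gap at time $0$. By both parts of Lemma~\ref{lem:Q}, at all such times,
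\begin{equation}\label{eq:track}
\|X^n(t)-\beta(Z^n(t),R^n(t))\|\le C\max_i\bigl(1-\lambda_{\max}(X_i^n(0))\bigr)\longrightarrow0 .
\end{equation}
Moreover, $\beta(Z^*,\cdot)\to X^*$ uniformly on $\cR_{\delta_n}$. So for large $n$, the inclusion $Z^n(t)\in\BB_\eps$ implies $\|X^n(t)-X^*\|\le C\eps$. It remains to show that $Z^n$ stays in $\BB_\eps$.

Suppose not. Since $Z^n(0)\to Z^*$, along a subsequence there is a first time $t_n>0$ with $\|Z^n(t_n)-Z^*\|=\eps$. For $\tau\le0$, put $\zeta^n(\tau)=Z^n(t_ne^\tau)\in\BB_\eps$. Then
\[
(\zeta^n)'=V(X^n(t_ne^\tau))-\zeta^n,\qquad R^n(t_ne^\tau)=m_{e^\tau}(R^n(t_n)).
\]
The curves $\zeta^n$ are uniformly Lipschitz. Along a further subsequence, $R^n(t_n)\to R\in\cR_0$ and $\zeta^n\to\zeta$ locally uniformly. By \eqref{eq:track} and dominated convergence, $\zeta$ solves \eqref{eq:limit}. But $\|\zeta(0)-Z^*\|=\eps$, which contradicts Lemma~\ref{lem:ancient}.
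\end{proof}

\begin{lemma}\label{lem:inherit}
Let $X^*$ be a strict equilibrium that is stable along full orbits. For every $\eps\in(0,\rho)$ there is $\delta>0$ such that, for all $S\in\cS^*$, solutions of \eqref{eq:BR} that start in $\BB_\delta$ stay in $\BB_\eps$.
\end{lemma}

\begin{proof}
Let $\delta\le\eps$, $Z_0\in\BB_\delta$ and $S\in\cS^*$. Consider the full orbit with $Y(0)=TZ_0-T^2(I-P_S)$. With $T+t=Te^\tau$, define
\[
\zeta_T(\tau)=\frac{TZ_0+\int_0^tV(X(s))\,ds}{T+t}.
\]
Then $\zeta_T'=V(X)-\zeta_T$ and $Y(t)=Te^\tau\zeta_T-T^2(I-P_S)$. The corresponding resolvent is $P_S+(1+Te^{-\tau})^{-1}(I-P_S)\in\cR_0$. So Lemmas~\ref{lem:Q} and~\ref{lem:beta} give
\begin{equation}\label{eq:freeze}
\|X(t)-\br^S(\zeta_T(\tau))\|\le Ce^\tau/T\qquad\text{whenever }\zeta_T(\tau)\in\BB_\rho .
\end{equation}
In particular, $\|X(0)-X^*\|\le C\delta+C/T$. If $\delta$ is small and $T$ is large, independently of $S$, stability gives $V(X(t))\in\BB_\eps$ for all $t$. By convexity, $\zeta_T$ also stays in $\BB_\eps$. By \eqref{eq:freeze} and the Arzel\`a--Ascoli theorem, as $T\to\infty$ the curves $\zeta_T$ converge locally uniformly to the solution of \eqref{eq:BR} that starts at $Z_0$.
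\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:folk}: sufficiency]
Let $X^*$ be hereditarily stable. It is stable by Lemma~\ref{lem:trap}. Fix $\eps$ as in that lemma, and take a consistent orbit that starts in the resulting neighborhood, with subgame $S\in\cS^*$. The curve $\zeta=Y(t)/(1+t)=Z(t)+O(1/t)$ solves \eqref{eq:rescaled} with $T=1$. Its limit set is a compact $\Phi_S$-invariant subset of $\BB_\eps$, so $\zeta\to Z^*$. By \eqref{eq:close}, $X(t)\to X^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:folk}: necessity]
Let $X^*$ be consistently asymptotically stable, and let $\cU$ be a neighborhood from which all consistent orbits converge to $X^*$.

\para{Step 1: Purity}
This is the volume argument of \cite{LMB}, which does not need steepness. Let $S_i=\im X_i^*$, and consider \eqref{eq:FTQL} in $S$ as a flow on $\prod_i(\HH(S_i)/\R I)$. Its vector field is Lipschitz, and the $i$-th component does not depend on the $i$-th variable. So the flow preserves Lebesgue measure. For $X$ in the relative interior of $\cX^S$, we have $Q^S(Y)=X$ if and only if $Y_i|_{S_i}\equiv\theta_i'(X_i|_{S_i})$ modulo $\R I$ for all $i$. Thus $X^*$ corresponds to an asymptotically stable point of this flow. This contradicts volume preservation unless the space has dimension zero. Hence $X_i^*=e_ie_i^\dag$ for all $i$.

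\para{Step 2: Strictness}
Fix $i$, and let $S_j=\C e_j$ for all $j\ne i$. Then $Y_i(t)=Y_i(0)+tV_i(X^*)$. First take $S_i=\cH_i$ and an orbit that starts in $\cU$. The state $X_i(t)$ maximizes $\ip{Y_i(t)/t}{\cdot}-h_i/t$ over $\cX_i$, so its limit $X_i^*$ maximizes $\ip{V_i(X^*)}{\cdot}$. Next take $S_i$ to be the top eigenspace of $V_i(X^*)$, which we now know contains $e_i$. All orbits of this subgame are consistent and constant, and they cover the relative interior of $\cX^S$. If $\dim S_i\ge2$, one of them lies in $\cU\setminus\{X^*\}$, a contradiction. So $X^*$ is a strict equilibrium.

\para{Step 3: Hereditary stability}
By Lemma~\ref{lem:inherit}, $Z^*$ is stable under \eqref{eq:BR}, uniformly in $S\in\cS^*$. Suppose that the basins contain no common neighborhood of $Z^*$. Then there are $S^n\in\cS^*$ and solutions $\eta^n$ of $\eta'=\Phi_{S^n}(\eta)$ that do not converge to $Z^*$ as $\tau\to\infty$, although $\sup_{\tau\ge0}\|\eta^n(\tau)-Z^*\|\to0$ as $n\to\infty$. We may assume that $S^n\to S$. We use the Lyapunov--Perron method to construct a solution of \eqref{eq:rescaled} that is asymptotic to some $\eta^n$.

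Let $L=D\Phi_S(Z^*)$. Choose $\kappa\in(0,1)$ such that no eigenvalue of $L$ has real part $-\kappa$. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for real parts below and above $-\kappa$. The operator
\[
(\mathcal Gf)(\tau)=\int_0^\tau e^{(\tau-s)L}\Pi_-f(s)\,ds-\int_\tau^\infty e^{(\tau-s)L}\Pi_+f(s)\,ds
\]
has a finite bound $\Lambda$ for the norm $\|f\|_\kappa=\sup_{\tau\ge0}e^{\kappa\tau}\|f(\tau)\|$, and $w=\mathcal Gf$ solves $w'=Lw+f$.

By Lemma~\ref{lem:beta} and \eqref{eq:close}, we can choose $a\in(0,\rho/2)$ such that, for all large $n$ and $T$,
\[
\|D\Phi_{S^n}(Z)-L\|_{\mathrm{op}}\le\frac1{2\Lambda}\quad\text{and}\quad Q^{S^n}(TZ)\in\cU\qquad\text{for all }Z\in\BB_{2a}.
\]
Fix such an $n$ for which $\eta=\eta^n$ stays in $\BB_a$. For continuous $w$ with $\|w\|_\kappa\le a$, set
\[
f_w=\Phi_{S^n}(\eta+w)-\Phi_{S^n}(\eta)-Lw+p_{S^n,T}(\tau,\eta+w).
\]
For large $T$ we have $\|f_w\|_\kappa\le a/(2\Lambda)+C/T\le a/\Lambda$. So $w\mapsto\mathcal Gf_w$ maps the convex set $\{\|w\|_\kappa\le a\}$ to itself. In the topology of locally uniform convergence, this set is closed and the map is continuous, by dominated convergence. The image is bounded and uniformly Lipschitz, hence relatively compact. The Schauder--Tychonoff theorem gives a fixed point $w$.

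Now $\zeta=\eta+w$ solves \eqref{eq:rescaled} in $S^n$. The corresponding orbit is consistent and starts at $Q^{S^n}(T\zeta(0))\in\cU$. Hence $X(t)\to X^*$, and so $\zeta=Y(t)/(T+t)\to V(X^*)=Z^*$. Since $w\to0$, we obtain $\eta\to Z^*$, a contradiction.
\end{proof}

\section{The spectral criterion}

Let $X^*$ be a strict equilibrium and let $S\in\cS^*$. First-order perturbation of a simple eigenvector gives
\begin{equation}\label{eq:Dbr}
D\br^S(Z^*)[\Delta]=\iota(\Theta_S\Delta),\qquad\text{where }\ \Theta_S\Delta=(G|_W)^{-1}P_W(\Delta_ie_i)_i .
\end{equation}
Thus $I+D\Phi_S(Z^*)=(DV(X^*)\,\iota)\circ\Theta_S$. Composing the same two maps in the opposite order gives $J_S$, and $\Theta_S$ annihilates the identity. Therefore
\begin{equation}\label{eq:spec}
\spec(I+D\Phi_S(Z^*))=\spec(J_S)\cup\{0\}.
\end{equation}
By Lemma~\ref{lem:beta}, $D\Phi_S(Z)$ is jointly continuous in $(Z,S)\in\BB_\rho\times\cS^*$. In particular, the maximum defining $\alpha$ is attained. We now prove the parts of Theorem~\ref{thm:index} in order.

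\begin{proof}[Proof of Part 1]
Let $0<\eps<1-\alpha$ and $S\in\cS^*$. By \eqref{eq:spec} and joint continuity, there is an inner product such that
\[
(\Phi_{\tilde S}(Z),Z-Z^*)\le(\alpha-1+\eps)|Z-Z^*|^2
\]
for all $(Z,\tilde S)$ near $(Z^*,S)$. This gives asymptotic stability, with a common basin for all $\tilde S$ near $S$. Since $\cS^*$ is compact, $X^*$ is hereditarily stable, and Theorem~\ref{thm:folk} applies. For a consistent orbit that converges to $X^*$, the same inequality and \eqref{eq:rescaled} give $|\zeta(\tau)-Z^*|=O(e^{(\alpha-1+\eps)\tau})$. The rate follows from \eqref{eq:close}.
\end{proof}

\begin{proof}[Proof of Part 2]
By \eqref{eq:spec}, some $D\Phi_S(Z^*)$ has an eigenvalue with positive real part. So $Z^*$ is unstable under \eqref{eq:BR}, and the claim follows from Lemma~\ref{lem:inherit}.
\end{proof}

\begin{proof}[Proof of Part 3]
If $\alpha=0$, any subgame in $\cS^*$ attains the maximum. Otherwise, take an eigenvalue of some $J_S$ with real part $\alpha$, and an associated real invariant subspace $U\subseteq W$ of real dimension at most $2$. Let $\tilde W_i$ be the complex span of the $i$-th components of the vectors in $U$, and let $\tilde S_i=\C e_i\oplus\tilde W_i$. Then $\dim\tilde S_i\le3$. For $z\in U$, the vector $Bz-GJ_Sz$ is orthogonal to $W$, hence to $\tilde W=\bigoplus_i\tilde W_i$. Since $z$ and $J_Sz$ lie in $\tilde W$, we get $J_{\tilde S}=J_S$ on $U$.
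\end{proof}

\begin{proof}[Proof of Part 4]
Applied to unilateral deviations, \eqref{eq:VS} says that $X_i^*$ is a strict local maximizer of the linear function $\ip{V_i(X^*)}{\cdot}$ on the convex set $\cX_i$. So $X^*$ is a strict equilibrium. Now let $X_i$ be the projector onto $e_i+z_i$, with $z_i\perp e_i$. Then
\[
\ip{V(X)}{X-X^*}=-\ip{z}{Gz}+2\ip{z}{Bz}+O(\|z\|^3).
\]
Hence $\ip{z}{GJ_Sz}=\ip{z}{Bz}\le\frac12\ip{z}{Gz}$ for all $z\in W$. Since $G\succ0$, every eigenvalue of $J_S$ has real part at most $1/2$.
\end{proof}

\begin{proof}[Proof of Part 5]
Let $\mathcal M$ be the set of pairs $(A,X^*)$ consisting of a game and a pure state with $P_{e_i^\perp}V_i(X^*)e_i=0$ for all $i$. For fixed $X^*$, these are $\sum_i2(d_i-1)$ independent real-linear conditions on $A$. This number is also the dimension of the manifold of pure states. So $\mathcal M$ is a smooth vector bundle over that manifold, of the same dimension as the space of games. The pairs in which $X^*$ is a strict equilibrium form an open subset, on which $\alpha$ is continuous.

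Fix $X^*$. Let $\Pi_i$ act as the identity on $\cH_i$ and as $X_j^*$ on each other tensor factor, and write $A_i=\Pi_iA_i\Pi_i+A_i'$. The first summands determine $V(X^*)$, and hence $G$ and membership in $\mathcal M$. They contribute nothing to $B$, because $X_j^*(\iota z)_jX_j^*=0$. Thus replacing $A'$ by $sA'$, with $s>0$, multiplies $\alpha$ by $s$. Each such ray meets $\{\alpha=1\}$ at most once, so this set is null in $\mathcal M$ by Fubini's theorem. Its image under $(A,X^*)\mapsto A$ is also null, since this is a smooth map between manifolds of equal dimension. The last assertion follows from Theorem~\ref{thm:folk} and Parts 1 and 2.
\end{proof}

\section{Convergence to mixed equilibria}

We first show that one-sided equilibria exist and persist. Let $\pi$ be the orthogonal projection onto $\HH_0$. In this appendix, $G$ and $\iota$ refer to player $2$ only, and $Z_2^*=V_2(X_1^*)$.

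By the assumption on the dimensions, there are injective real-linear maps $M\colon\HH_0\to e^\perp$. For any such map, the zero-sum game
\begin{equation}\label{eq:base}
u_2(X)=-u_1(X)=\ip{(\tr X_1)\,ee^\dag+\iota(M\pi X_1)}{X_2}
\end{equation}
has the one-sided equilibrium $(I/d_1,ee^\dag)$, with $G=I$.

In any game, set $\Psi(Z_2)=\pi V_1(\br_2(Z_2))$. A full-rank state $X_1$ and its unique best response form an equilibrium if and only if $\Psi(V_2(X_1))=0$. At such an equilibrium, let $K=-D\Psi(Z_2^*)\circ V_2$, an operator on $\HH_0$. In a zero-sum game, the perturbation formula \eqref{eq:Dbr} gives $K=2M^\top G^{-1}M$, which is invertible when $M$ is injective. By the implicit function theorem, a one-sided equilibrium of a zero-sum game therefore continues smoothly to a one-sided equilibrium of every nearby game, zero-sum or not. This proves the first sentence of Part 1 of Theorem~\ref{thm:mixed}.

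\begin{proof}[Proof of Part 1]
Along a full orbit, consider the Fenchel couplings
\[
F_i=h_i(X_i^*)-h_i(X_i)+\ip{Y_i}{X_i-X_i^*}.
\]
They satisfy $F_i\ge c\|X_i-X_i^*\|^2$ for some $c>0$, and $\dot F_i=\ip{V_i(X)}{X_i-X_i^*}$ \cite[Lemma 1 and Proposition A.1]{LMB}. Put $\ell=1-e^\dag X_2e$. The game is zero-sum and player $1$ is indifferent against $X_2^*$, so
\[
\dot F_1+\dot F_2=u_2(X_1^*,X_2)-u_2(X^*)\le-\lambda_{\min}(G)\,\ell .
\]
Hence $F_1+F_2$ is nonincreasing and $\int_0^\infty\ell\,dt<\infty$. It suffices to show that $F_1+F_2\to0$ along some sequence of times. Below, $t\ge1$ and constants may depend on the orbit.

For player $1$, let $\xi=\pi(Y_1-\theta_1'(X_1^*))$. Since $X_1$ maximizes $\ip{Y_1}{\cdot}-h_1$,
\[
F_1\ge\lambda_{\max}(Y_1)-\ip{Y_1}{X_1^*}-C\ge\lambda_{\min}(X_1^*)\bigl(\lambda_{\max}(Y_1)-\lambda_{\min}(Y_1)\bigr)-C .
\]
So $\xi$ is bounded. Convexity of $h_1$ gives $F_1\le\ip{\xi}{X_1-X_1^*}$. Also, $\dot\xi=\pi V_1(X_2-X_2^*)$ and $\|X_2-X_2^*\|^2\le2\ell$, so $\|\dot\xi\|\le C\sqrt\ell$.

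For player $2$, let $\Gamma=\lambda_{\max}(Y_2)I-Y_2$, and take a unit vector $\psi\in\ker\Gamma$. We have $\|\Gamma\|\le Ct$. Since $\psi$ is a top eigenvector of $X_2$, we have $X_2\preceq\frac12(I+\psi\psi^\dag)$, and so $1-|e^\dag\psi|^2\le2\ell$. Therefore
\begin{equation}\label{eq:F2}
\|\Gamma e\|\le Ct\sqrt\ell,\qquad F_2\le h_2(X_2^*)-h_2(X_2)+e^\dag\Gamma e\le h_2(X_2^*)-h_2(X_2)+Ct\ell .
\end{equation}

Let $M^+$ be a left inverse of $M$, and set $p=M^+P_{e^\perp}Y_2e$. Then $\dot p=X_1-X_1^*$ and $\|p\|\le Ct\sqrt\ell$. The function $\ip{\xi}{p}/t$ is bounded, and
\[
\frac{d}{dt}\frac{\ip{\xi}{p}}{t}=\frac{\ip{\xi}{X_1-X_1^*}}{t}+\frac{\ip{\dot\xi}{p}}{t}-\frac{\ip{\xi}{p}}{t^2}\ge\frac{F_1}{t}-C\ell-C\frac{\sqrt\ell}{t}.
\]
Both $\ell$ and $\sqrt\ell/t$ are integrable on $[1,\infty)$. It follows that $\int_1^\infty(F_1+t\ell)\,dt/t<\infty$. So $F_1+t\ell\to0$ along a sequence $t_n\to\infty$. Along this sequence $X_2\to X_2^*$, and \eqref{eq:F2} gives $F_2\to0$.
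\end{proof}

\begin{proof}[Proof of Part 2]
Under MMW, the map $q(\xi)=Q_1(\log X_1^*+\xi)-X_1^*$ is analytic on $\HH_0$. Let $H=Dq(0)$. In the game \eqref{eq:base} we have $KH=(2/d_1)M^\top M$. Choose $M$ so that its eigenvalues are $\omega_k^2$ with $\omega_k=5^k$, for $1\le k\le d_1^2-1$. In every nearby game, the eigenvalues $\omega_k^2$ of $KH$ are still simple and positive, and
\begin{equation}\label{eq:nonres}
\textstyle\sum_kn_k\omega_k\ne0\quad\text{for all integers $n_k$ with }0<\sum_k|n_k|\le4 .
\end{equation}
Fix such a game.

\para{Step 1: Reduction to a damped oscillator}
We start the clock at a large time $t_0$, which is harmless because the dynamics are autonomous. Let $\xi=\pi(Y_1-\log X_1^*)$. Since $K$ is invertible, there is a unique decomposition
\[
Y_2(t)=tZ_2^*+V_2(p(t))+Y^0,\qquad p(t)\in\HH_0,\quad Y^0\in\ker D\Psi(Z_2^*).
\]
Here $\dot p=q(\xi)$ and $Y^0$ is constant. Assume $\|Y^0\|<1$. While $\|p\|\le\sqrt t$, the gap of $Y_2$ grows linearly in $t$, so $Q_2(Y_2)-\br_2(Y_2)$ is exponentially small. Expanding $\Psi(Y_2/t)$ around $Z_2^*$ gives
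\[
\dot\xi=-Kp/t+O\bigl((1+\|p\|^2)/t^2\bigr).
\]
Put $v=p/\sqrt t$, and let primes denote derivatives in $s=2\sqrt t$. Then
\begin{equation}\label{eq:osc}
\xi'=-Kv+O(\|v\|^2/s+s^{-3}),\qquad v'=q(\xi)-v/s .
\end{equation}
Choose eigenvectors $KHa_k=\omega_k^2a_k$, and write $\xi=\sum_k\xi_ka_k$ and $v=\sum_kv_kHa_k/\omega_k$. Let $r^2=\sum_k(\xi_k^2+v_k^2)$.

\para{Step 2: An approximate first integral}
We use the first two steps of the Birkhoff normal form for reversible systems. Let $\cL$ be the derivative along the vector field $(-Kv,q(\xi))$. Expand it as $\cL_0+\cL_1+\cdots$, where $\cL_j$ raises the degree of a polynomial by $j$. Each $\cL_j$ reverses parity in $v$, and
\[
\cL_0=\textstyle\sum_k\omega_k(\xi_k\partial_{v_k}-v_k\partial_{\xi_k}).
\]
This operator is diagonal on monomials in the variables $\xi_k\pm\mathrm iv_k$. By \eqref{eq:nonres}, its kernel in degrees at most $4$ consists of polynomials in the quantities $\xi_k^2+v_k^2$, and these are even in $v$. So $\cL_0^2$ is invertible on the polynomials of degree at most $4$ that are odd in $v$, and each of them is the image under $\cL_0$ of an even one. We can thus find homogeneous polynomials $E_3$ and $E_4$, of degrees $3$ and $4$ and even in $v$, with
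\[
\cL_0E_3=-\cL_1r^2,\qquad\cL_0E_4=-\cL_1E_3-\cL_2r^2 .
\]
Then $\cL(r^2+E_3+E_4)=O(r^5)$.

\para{Step 3: A trapping region}
Define $E=r^2+E_3+E_4-s^{-1}\sum_k\xi_kv_k/\omega_k$. For $r\le r_0$ small and $s$ large, we have $E=r^2(1+O(r+1/s))\ge r^2/2$. By \eqref{eq:osc},
\[
E'=-\frac{r^2}{s}+O\Bigl(r^5+\frac{r^3}{s}+\frac{r^2}{s^2}+\frac{r}{s^3}\Bigr).
\]
Consider the region where $r<r_0$ and $E<s^{-3/4}$. In it $r^2\le2s^{-3/4}$, so for large $t_0$ an orbit could leave it only at a point where $E=s^{-3/4}$. At such a point,
\[
E'=-s^{-7/4}+O(s^{-15/8})<(s^{-3/4})' ,
\]
so no orbit leaves. Hence $r\to0$. This gives $\xi\to0$ and $Y_2/t\to Z_2^*$, and therefore $X(t)\to X^*$.

The conditions $\|Y^0\|<1$, $r<r_0$ and $E<s^{-3/4}$ at time $t_0$ define a nonempty open set of scores. Under MMW the map $Q$ is open, so the corresponding set of initial states is open as well.
\end{proof}

\end{document}
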